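\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{im}

\title[Capacitary Potentials on Horoconvex Rings]
{Convexity of Capacitary Potentials on Horoconvex Rings in Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B50, 53C35; Secondary 31C12, 35J61, 52A55}
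\keywords{Convex ring, harmonic function, level sets, horoconvexity,
complex hyperbolic space, Killing field}

\begin{document}

\begin{abstract}
Let \(X\) be a real, complex, quaternionic or octonionic hyperbolic space, and
let \(u\) be the capacitary potential of the ring between two nested
horoconvex bodies. We prove that \(u\) has no critical point and that all its
superlevel sets are horoconvex. There is no restriction on the dimension, on
the size of the ring, or on the regularity of its boundary. The same holds for
\(\Delta u=f(u)\) with \(f\) nondecreasing and \(f(0)=0\), and for Green
functions. This extends the convex ring theorem of Gabriel and Lewis beyond
constant curvature. The proof differentiates the equation twice along a
parabolic Killing field, shifted by a dilation. We also show that the
statement fails in every nonflat symmetric space of nonpositive curvature and
rank at least two. Among simply connected symmetric spaces of nonpositive
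curvature, it therefore holds exactly in Euclidean space and in rank one.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a simply connected symmetric space of nonpositive curvature and
dimension \(N\geq2\). Let \(K\) and \(L\) be compact convex sets with nonempty
interior such that \(K\subset\inte L\), and put \(\Om=\inte L\setminus K\). We
consider the problem
\begin{equation}\label{eq:ring}
  \Delta u=f(u)\quad\text{in }\Om,\qquad
  u=1\quad\text{on }\partial K,\qquad
  u=0\quad\text{on }\partial L,
\end{equation}
where \(f\) is smooth and nondecreasing and \(f(0)=0\). The ring \(\Om\) is
connected and satisfies an exterior cone condition. Hence \eqref{eq:ring} has a
unique solution \(u\in C^\infty(\Om)\cap C(\overline\Om)\), and \(0<u<1\) in
\(\Om\). We extend \(u\) by \(1\) on \(K\) and by \(0\) outside \(L\). When
\(f=0\), \(u\) is the \emph{capacitary potential} of the ring.

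In Euclidean space the superlevel sets of the capacitary potential are convex.
This is due to Gabriel \cite{Gabriel} and, in all dimensions, to Lewis
\cite{Lewis}. Caffarelli and Spruck \cite{CaffarelliSpruck} treated semilinear
equations, and Korevaar \cite{Korevaar} gave a proof by deformation.
Papadimitrakis \cite{Papadimitrakis} proved the harmonic case in the
hyperbolic plane, and Ma and Zhang \cite{MaZhang} proved it in space forms.

These results all concern constant curvature. We know of no analogue, for any
notion of convexity, in complex hyperbolic space or in another symmetric space
of nonconstant curvature. One difficulty is that complex hyperbolic space has
no totally geodesic hypersurfaces, so it has no half-spaces with which to
support a convex set. It does have horoballs.

\begin{definition}\label{def:horoconvex}
A \emph{horoball} is a set of the form \(\{b\leq c\}\), with \(b\) a Busemann
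function. A compact set is \emph{horoconvex} if it is an intersection of
horoballs, and it is a \emph{horoconvex body} if in addition it has nonempty
interior. The ring \(\Om\) is \emph{horoconvex} if \(K\) and \(L\) are. The
smooth boundary of a compact domain is \emph{strictly horoconvex} if at each
point its second fundamental form exceeds that of the horosphere with the same
outward normal.
\end{definition}

Horoconvex sets are convex, and in Euclidean space the two notions agree. In
real hyperbolic space, horoconvexity has become the usual hypothesis in
questions about the shape of solutions. Shih \cite{Shih} showed that a convex
domain in the hyperbolic plane can have a first eigenfunction that is not
log-concave. On horoconvex domains of that plane, Grossi and Provenzano
\cite{GrossiProvenzano} proved uniqueness of the critical point for
semi-stable solutions, and Dai, Ennis, Nguyen and Wei \cite{DENW} proved that
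the first eigenfunction is log-concave with horoconvex superlevel sets. See
Zhang and Zhou \cite{ZhangZhou} for further estimates in real hyperbolic
space.

Our first result is a ring theorem for every noncompact symmetric space of
rank one. Its main content is in the complex, quaternionic and octonionic
cases.

\begin{theorem}\label{thm:main}
Let \(X\) have rank one, let \(\Om\subset X\) be a horoconvex ring, and let
\(u\) solve \eqref{eq:ring}. Then \(\nabla u\neq0\) in \(\Om\). For every
\(t\in(0,1)\), the set \(\{u\geq t\}\) is horoconvex and its boundary is a
smooth strictly horoconvex hypersurface.
\end{theorem}

The two classical limits of the ring problem follow.

\begin{corollary}\label{cor:green}
Let \(X\) have rank one and let \(A\subset X\) be a horoconvex body.
\begin{enumerate}
\item[(i)] Let \(u\) be harmonic outside \(A\), continuous, equal to \(1\) on
\(A\), and tend to \(0\) at infinity. Then \(\{u\geq t\}\) is horoconvex for
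\(0<t<1\).
\item[(ii)] Let \(G\) be the Green function of \(\inte A\) with any pole. Then
\(\{G\geq t\}\) is horoconvex for \(t>0\).
\end{enumerate}
In both cases these levels are regular and their level sets are strictly
horoconvex.
\end{corollary}

Our second result shows that the rank hypothesis is necessary.

\begin{theorem}\label{thm:rank}
Let \(X\) be nonflat and of rank at least two. There is a horoconvex ring in
\(X\) whose capacitary potential \(u\) has the following property: for no
regular value \(t\) sufficiently close to \(1\) is \(\{u\geq t\}\) horoconvex.
\end{theorem}

Together with the Euclidean theorem, this settles the question in all simply
connected symmetric spaces of nonpositive curvature. Capacitary potentials of
horoconvex rings always have horoconvex superlevel sets if and only if \(X\) is
Euclidean or has rank one.

\paragraph{\it Proof strategy for Theorem \ref{thm:main}.}
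Put \(v=-u\). For a tangent vector \(\xi\), let \(S(\xi)\) be the nonnegative
square root of \(-R(\cdot,\xi)\xi\). Busemann functions satisfy
\(\Hess b=S(\nabla b)\), so the tensor to be controlled is
\[
  T=\Hess v-S(\nabla v).
\]
Let \(\mu\) be its least eigenvalue on the tangent spaces of the level sets.
We prove a strong minimum principle for \(\mu\) and then deform the ring to a
pair of concentric balls. This general scheme is that of Caffarelli and
Friedman \cite{CaffarelliFriedman} and Korevaar \cite{Korevaar}.

The work lies in the minimum principle. Suppose \(\mu(x_0)=0\), with null
direction \(e\). We extend \(e\) to a Killing field \(Y\) that preserves the
horosphere tangent to the level set at \(x_0\). Then \(YYv\) satisfies a
linearized equation, and it differs from \(T(Y,Y)\) only by a quadratic error.
This takes care of all the curvature terms that are linear in \(T\). The
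gradient of \(Yv\) at \(x_0\) is normal to the level set, but it need not
vanish. We cancel it by passing to
\[
  z=Yv+\gamma\langle P,\nabla v\rangle,
\]
where \(P\) is the position field centered at \(x_0\). What remains is a
quadratic form in \(T\), and in rank one it has the right sign.

Killing derivatives are the tool of \cite{CabreChanillo,GrossiProvenzano}.
Shifting one so that it has a singular zero at a degenerate point is a device
of \cite{DENW}. There the shift is a multiple of the eigenfunction, and the
conclusion comes from planar nodal domains. Here the shift is a dilation, and
the conclusion is a differential inequality valid in every dimension.

\paragraph{\it Proof strategy for Theorem \ref{thm:rank}.}
Both theorems depend on whether the function
\(\xi\mapsto\langle S(\xi)e,e\rangle\) is convex on \(e^\perp\). It is convex in
rank one, but not always in higher rank. When convexity fails, two horoballs
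meet along an edge that cannot be rounded off within the horoconvex class. The
level sets of the potential do round it off. This convexity condition is
analogous to the Ma--Trudinger--Wang condition in optimal transport
\cite{MTW}, and the obstruction is analogous to Loeper's \cite{Loeper}.

Sections \ref{sec:shape} and \ref{sec:killing} supply the algebra and the
Killing fields. Section \ref{sec:inequality} proves the minimum principle.
Section \ref{sec:bodies} provides the bodies used in the deformation, and
Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary
\ref{cor:green}. Section \ref{sec:rank} proves Theorem \ref{thm:rank}.

\begin{remark}
The proof uses that \(u\) is subharmonic, so it does not cover the torsion
function or the first eigenfunction. The inner body in Theorem \ref{thm:rank}
has an edge. We do not decide whether higher rank admits counterexamples with
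smooth boundary.
\end{remark}

\section{Horospheres and their shape operator}\label{sec:shape}

We begin with standard facts that hold in every rank; see \cite{Eberlein}. For
a unit vector \(n\in T_xX\), let \(b_n\) be the Busemann function with
\(b_n(x)=0\) and \(\nabla b_n(x)=n\). It is smooth and convex, its gradient lines
are unit speed geodesics, and it depends continuously on \(n\), uniformly on
compact sets. With \(S(\xi)=(-R(\cdot,\xi)\xi)^{1/2}\), every Busemann function
\(b\) and every distance function \(r\) from a point satisfy
\begin{equation}\label{eq:hess}
  \Hess b=S(\nabla b),
  \qquad
  \Hess r>S(\nabla r)\quad\text{on }(\nabla r)^\perp.
\end{equation}
For a hypersurface with outward normal \(n\), we write
\(\II(e,e)=\langle\nabla_en,e\rangle\). Strict horoconvexity then reads
\(\II>S(n)\). For a unit vector \(e\), set
\[
  \sigma_e(\xi)=\langle S(\xi)e,e\rangle .
\]
This function is nonnegative, even, and positively homogeneous of degree one.

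Closed balls are horoconvex. If \(A\) is horoconvex and \(x\in\partial A\), then
\(A\subset\{b_n\leq0\}\) for some unit vector \(n\in T_xX\). To see this,
separate \(A\) from points tending to \(x\) and pass to a limit.

From here through Section \ref{sec:proof}, \(X\) has rank one. After scaling the
metric, \(S(\xi)\) has the eigenvalue \(0\) on \(\xi\), the eigenvalue \(2|\xi|\) on
a subspace of dimension \(d-1\), and the eigenvalue \(|\xi|\) on the rest. Here
\(d=1,2,4,8\) in the real, complex, quaternionic and octonionic cases, and
\(N\geq2d\). In particular
\begin{equation}\label{eq:trace}
  \tr S(\xi)=(N+d-2)|\xi|.
\end{equation}
Let \(\Pi_\xi\) be the orthogonal projection onto the sum of the first two
eigenspaces. Its image is the real, complex, quaternionic or octonionic line
through \(\xi\). Thus \(\Pi_\eta=\Pi_\xi\) for every nonzero
\(\eta\in\im\Pi_\xi\); see \cite[\S19]{Mostow}. Writing
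\(Q(\xi)=|\xi|^2\Pi_\xi\), we have
\begin{equation}\label{eq:S}
\begin{aligned}
  S(\xi)&=|\xi|I+|\xi|^{-1}\bigl(Q(\xi)-2\,\xi\otimes\xi\bigr),\\
  -R(\cdot,\xi)\xi&=|\xi|^2I+3Q(\xi)-4\,\xi\otimes\xi .
\end{aligned}
\end{equation}
The second formula shows that \(Q\) is a quadratic polynomial, whose
polarization we denote by \(Q(\xi,\eta)\). It also shows that
\begin{equation}\label{eq:symmetry}
  \langle Q(\xi)\eta,\eta\rangle=\langle Q(\eta)\xi,\xi\rangle .
\end{equation}

The next lemma contains all that we need about the derivatives of \(S\). Norms
of operators are Hilbert--Schmidt norms.

\begin{lemma}\label{lem:algebra}
Let \(n,e\) be orthonormal, let \(a=|\Pi_ne|=|\Pi_en|\), and let \(\pi\) be the
orthogonal projection onto \(\{n,e\}^\perp\).
\begin{enumerate}
\item[(i)] The Hessian \(M\) of \(\sigma_e\) at \(n\) is
\[
  M(y,y)=(1-a^2)|\pi y|^2+2|\Pi_e\pi y|^2-(1+a^2)\langle y,e\rangle^2 .
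\]
In particular, \(\sigma_e\) is convex on \(e^\perp\).
\item[(ii)] Define \(\Gamma y=\frac{d}{dt}\big|_{t=0}S(n+ty)e\). Every symmetric
operator \(T\) satisfies
\[
  |\tr(\Gamma T)|\leq\sqrt{(d-1)(1-a^2)}\;|\pi T| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:S} and \eqref{eq:symmetry},
\[
  \sigma_e(\xi)=|\xi|+\frac{|\Pi_e\xi|^2-2\langle\xi,e\rangle^2}{|\xi|}.
\]
For \(y\perp n\), expanding at \(\xi=n+ty\) gives
\[
  M(y,y)=(1-a^2)|y|^2+2|\Pi_ey|^2-4\langle y,e\rangle^2 .
\]
Now substitute \(y=\langle y,e\rangle e+\pi y\) and use \(\Pi_ee=e\). Homogeneity
gives \(M(n,\cdot)=0\), so the resulting formula holds for all \(y\). It shows
that the restriction of \(\sigma_e\) to \(e^\perp\) has nonnegative Hessian away
from the origin. On a line through the origin, \(\sigma_e\) is a nonnegative
multiple of the norm. Hence the restriction is convex.

(ii) Write \(y_n=\langle y,n\rangle\) and \(y_e=\langle y,e\rangle\).
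Differentiating \eqref{eq:S} gives
\[
  \langle\Gamma y,y\rangle
  =-y_ny_e-y_n\langle\Pi_ne,y\rangle+2\langle Q(n,y)y,e\rangle .
\]
Insert \(\xi=n+ty\) in \(Q(\xi)\xi=|\xi|^2\xi\), take the coefficient of \(t^2\), and
pair with \(e\). By the polarized form of \eqref{eq:symmetry},
\[
  2\langle Q(n,y)y,e\rangle=2y_ny_e-\langle Q(n,e)y,y\rangle .
\]
Put \(e'=e-\Pi_ne\) and
\(\dot\Pi=2Q(n,e)=\frac{d}{dt}\big|_{t=0}\Pi_{n+te}\). Then
\begin{equation}\label{eq:Gamma}
  \langle\Gamma y,y\rangle
  =y_n\langle e',y\rangle-\tfrac12\langle\dot\Pi y,y\rangle .
\end{equation}

As the derivative of a family of orthogonal projections, \(\dot\Pi\) is
symmetric and interchanges \(\im\Pi_n\) and \(\ker\Pi_n\). Differentiating
\(\Pi_\xi\xi=\xi\) gives \(\dot\Pi n=e'\). The coefficient of \(t^2\) in
\(Q(\xi)^2=|\xi|^2Q(\xi)\), with \(\xi=n+te\), gives
\[
  \dot\Pi^2+\Pi_n\Pi_e+\Pi_e\Pi_n=\Pi_n+\Pi_e .
\]
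So a unit vector \(\eta\in\im\Pi_n\) satisfies
\[
  |\dot\Pi\eta|^2=1-|\Pi_e\eta|^2=1-|\Pi_\eta e|^2=1-a^2 .
\]
Thus \(\dot\Pi\) is a multiple of an isometry on \(\im\Pi_n\).

Complete \(n\) to an orthonormal basis \(n,\eta_1,\dots,\eta_{d-1}\) of
\(\im\Pi_n\), and set \(w_i=\dot\Pi\eta_i\). Each \(w_i\) has length
\(\sqrt{1-a^2}\), lies in \(\ker\Pi_n\), and is orthogonal to \(\dot\Pi n=e'\).
Hence \(\pi w_i=w_i\). Formula \eqref{eq:Gamma} becomes
\(\langle\Gamma y,y\rangle=-\sum_i\langle\eta_i,y\rangle\langle w_i,y\rangle\).
Therefore
\[
  \tr(\Gamma T)=-\sum_{i=1}^{d-1}\langle\pi T\eta_i,w_i\rangle ,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Parabolic Killing fields}\label{sec:killing}

We next choose a Killing field that slides along a given horosphere. The
identity \(YYZb=0\) below is the reason for this particular choice.

\begin{lemma}\label{lem:parabolic}
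Let \(b\) be a Busemann function and let \(e\in T_{x_0}X\) be orthogonal to
\(\nabla b(x_0)\). There is a Killing field \(Y\) such that
\[
  Y(x_0)=e,\qquad Yb=0,\qquad YYZb=0\quad\text{for every Killing field }Z .
\]
It can be taken to depend continuously on \(x_0\), \(\nabla b(x_0)\) and \(e\).
\end{lemma}

\begin{proof}
We use the restricted root decomposition \cite{Eberlein,Helgason}. Let
\(\mathfrak g\) be the Lie algebra of Killing fields and let \(B\) be its Killing
form. Let \(H\in\mathfrak g\) generate the unit speed transvections along the
gradient line of \(b\) through \(x_0\). The eigenspaces of \(\operatorname{ad}H\)
give a grading
\[
  \mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0
  \oplus\mathfrak g_1\oplus\mathfrak g_2 .
\]
For one choice of the sign of \(H\), the subalgebra
\(\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2\) generates a group acting simply
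transitively on each level set of \(b\). The \(B\)-orthogonal complement
\(\mathfrak m\) of \(H\) in \(\mathfrak g_0\) generates isometries that fix the
gradient line pointwise. Thus \(\mathfrak m\oplus\mathfrak n\) annihilates \(b\).

Let \(Y=Y_1+Y_2\) be the unique element of \(\mathfrak n\) with \(Y(x_0)=e\). Since
\(Yb=0\), we have \(YYZb=[Y,[Y,Z]]b\). This double bracket has no component of
negative degree. Its component of degree zero is \([Y_1,[Y_1,Z_{-2}]]\), and
\[
  B\bigl(H,[Y_1,[Y_1,Z_{-2}]]\bigr)
  =B\bigl(Y_1,[Y_1,Z_{-2}]\bigr)=0 .
\]
So \([Y,[Y,Z]]\) lies in \(\mathfrak m\oplus\mathfrak n\) and annihilates \(b\).
\end{proof}

For this \(Y\) and nonzero \(\xi\in T_xX\), define
\[
  F(x,\xi)=S(\xi)Y-\nabla_\xi Y,
  \qquad
  \Psi(x,\xi)=\langle F(x,\xi),Y\rangle .
\]
These measure the difference between \(T\) and the Killing derivatives of a
function.

\begin{lemma}\label{lem:error}
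Let \(v\) be a smooth function without critical points, and let
\(T=\Hess v-S(\nabla v)\). Then
\begin{equation}\label{eq:TY}
  TY=\nabla(Yv)-F(\cdot,\nabla v),
  \qquad
  T(Y,Y)=YYv-\Psi(\cdot,\nabla v).
\end{equation}
Moreover, for all \(x\in X\) and \(q>0\),
\begin{equation}\label{eq:vanish}
  F(x,q\nabla b)=0,\qquad
  \Psi(x,q\nabla b)=0,\qquad
  D_\xi\Psi(x,q\nabla b)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since \(\nabla Y\) is skew-symmetric,
\(\nabla(Yv)=(\Hess v)Y-\nabla_{\nabla v}Y\). This is the first identity in
\eqref{eq:TY}, and pairing with \(Y\) gives the second.

By homogeneity it suffices to prove \eqref{eq:vanish} for \(q=1\). For \(v=b\) we
have \(T=0\) and \(Yb=0\), which gives the first two equations.

Let \(\varphi_t\) be the flow of a Killing field \(Z\). Then \(b\circ\varphi_t\) is a
Busemann function, so
\(YY(b\circ\varphi_t)=\Psi(\cdot,\nabla(b\circ\varphi_t))\). Differentiating at
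\(t=0\) and using Lemma \ref{lem:parabolic},
\[
  D_\xi\Psi(x,\nabla b)\bigl[\nabla(Zb)\bigr]=YYZb=0 .
\]
If \(Z(x)=0\), then \(\nabla(Zb)(x)=-\nabla_{\nabla b}Z\). These vectors fill
\((\nabla b)^\perp\), because the isotropy group of \(x\) is transitive on the
unit sphere. In the remaining direction \(\nabla b\), the derivative vanishes by
the second equation in \eqref{eq:vanish}.
\end{proof}

\section{From a shifted derivative to a minimum principle}
\label{sec:inequality}

Throughout this section, \(v\) is a smooth function on an open set
\(U\subset X\), and
\begin{equation}\label{eq:v}
  \Delta v=g(v)\leq0,\qquad\nabla v\neq0,
\end{equation}
with \(g\) smooth. Let \(T=\Hess v-S(\nabla v)\). Let \(\mu\) be the least
eigenvalue of the restriction of the quadratic form \(T\) to
\((\nabla v)^\perp\). Equivalently, \(\mu\) is \(|\nabla v|\) times the least
eigenvalue of \(\II-S(n)\) on the level set, where \(n=\nabla v/|\nabla v|\).

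The function \(\mu\) is continuous but need not be smooth. As in the tensor
maximum principle of \cite{Andrews}, we bound it from above by extending an
eigenvector in a suitable way.

\begin{proposition}\label{prop:barrier}
For each compact set \(D\subset U\) there is a constant \(C\) with the following
property. Every \(x_0\in D\) has a neighborhood carrying a smooth function
\(\phi\geq\mu\) such that
\[
  \phi=\mu
  \quad\text{and}\quad
  \Delta\phi\leq C\bigl(|\mu|+|\nabla\phi|\bigr)
  \qquad\text{at }x_0 .
\]
\end{proposition}

\begin{proof}
Write \(\nabla v(x_0)=qn\) with \(|n|=1\) and \(q>0\). Choose a unit vector
\(e\perp n\) with \(T(e,e)=\mu(x_0)\). There is a number \(\gamma\) such that
\begin{equation}\label{eq:Te}
  Te=\mu e-\gamma q\,n\qquad\text{at }x_0 .
\end{equation}
Let \(b=b_n\), and let \(Y\) be given by Lemma \ref{lem:parabolic}. Below,
\(O(\mu)\) denotes a quantity bounded by \(C|\mu(x_0)|\). The constants are
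uniform, since \((x_0,e)\) ranges over a compact set.

\smallskip
\noindent\emph{Step 1: the shifted derivative.}
Let \(P=\frac12\nabla\dist(x_0,\cdot)^2\). At \(x_0\) we have \(P=0\),
\(\nabla P=I\) and \(\nabla^2P=0\). Set
\[
  W=Y+\gamma P,\qquad z=Wv .
\]
Killing fields commute with \(\Delta\), so \(\Delta(Yv)=g'(v)Yv\). This vanishes
at \(x_0\), because \(e\perp n\). By \eqref{eq:TY} and \eqref{eq:vanish},
\(\nabla(Yv)=Te\) at \(x_0\). Hence \eqref{eq:Te} gives
\begin{equation}\label{eq:z}
  z=0,\qquad\nabla z=\mu e,\qquad\Delta z=2\gamma\,\Delta v
  \qquad\text{at }x_0 .
\end{equation}

The field
\[
  E=W-z\,\frac{\nabla v}{|\nabla v|^2}
\]
is tangent to the level sets of \(v\), and \(E(x_0)=e\). Put \(\Phi=T(E,E)\) and
\(\phi=\Phi/|E|^2\). Then \(\phi\geq\mu\) near \(x_0\), with equality at \(x_0\).
Expanding \(\Delta(\phi|E|^2)\) shows that
\(\Delta\phi\leq\Delta\Phi+C(|\mu|+|\nabla\phi|)\) at \(x_0\). It remains to
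prove that \(\Delta\Phi(x_0)\leq C|\mu(x_0)|\).

\smallskip
\noindent\emph{Step 2: the Laplacian of \(\Phi\).}
We have
\[
  \Phi=T(W,W)-2z\,\frac{T(W,\nabla v)}{|\nabla v|^2}
       +z^2\,\frac{T(\nabla v,\nabla v)}{|\nabla v|^4}.
\]
The quotient in the middle term equals \(-\gamma\) at \(x_0\). By \eqref{eq:z} and
the properties of \(P\), we obtain at \(x_0\)
\begin{equation}\label{eq:expand}
  \Delta\Phi=\Delta\bigl(T(Y,Y)\bigr)+4\gamma\dv(TY)
  +2\gamma^2\tr T+4\gamma^2\Delta v+O(\mu).
\end{equation}

Put \(\zeta=\nabla v-q\nabla b\). At \(x_0\) we have \(\zeta=0\) and, by
\eqref{eq:hess}, \(\nabla\zeta=T\). Let \(e_1,\dots,e_N\) be an orthonormal basis
of \(T_{x_0}X\), and let \(a,\pi,M,\Gamma\) be as in Lemma \ref{lem:algebra}. By
\eqref{eq:vanish},
\[
  \Psi(\cdot,\nabla v)
  =\tfrac12D_\xi^2\Psi(\cdot,q\nabla b)[\zeta,\zeta]+O(|\zeta|^3).
\]
The function \(\Psi(x_0,\cdot)\) differs from \(\sigma_e\) by a linear function,
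so its Hessian at \(qn\) is \(q^{-1}M\). Also \(YYv=\mu\) and \(Yv=0\) at \(x_0\), so
\[
  \Delta(YYv)=g'(v)\,YYv+g''(v)(Yv)^2=O(\mu).
\]
The second identity in \eqref{eq:TY} therefore yields
\begin{equation}\label{eq:first}
  \Delta\bigl(T(Y,Y)\bigr)=-\frac1q\sum_kM(Te_k,Te_k)+O(\mu).
\end{equation}

In the same way, \eqref{eq:vanish} shows that the covariant derivative of
\(F(\cdot,\nabla v)\) at \(x_0\) is the operator \((\Gamma-\nabla Y)\circ T\). Since
\(\nabla Y\) is skew-symmetric and \(T\) is symmetric, its trace is
\(\tr(\Gamma T)\). The first identity in \eqref{eq:TY} gives
\begin{equation}\label{eq:second}
  \dv(TY)=\Delta(Yv)-\tr(\Gamma T)=-\tr(\Gamma T).
\end{equation}

Finally, \(\tr T=\Delta v-(N+d-2)q\) by \eqref{eq:trace}. Substituting this,
\eqref{eq:first} and \eqref{eq:second} into \eqref{eq:expand}, we find
\begin{equation}\label{eq:identity}
\begin{aligned}
  \Delta\Phi={}&-\frac1q\sum_kM(Te_k,Te_k)-4\gamma\tr(\Gamma T)\\
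  &-2(N+d-2)q\gamma^2+6\gamma^2\Delta v+O(\mu).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3: the sign.}
We have \(\sum_k\langle Te_k,e\rangle^2=|Te|^2=\mu^2+q^2\gamma^2\). So Lemma
\ref{lem:algebra}(i) gives
\[
  -\frac1q\sum_kM(Te_k,Te_k)
  \leq-\frac{1-a^2}{q}|\pi T|^2+2q\gamma^2+O(\mu).
\]
Lemma \ref{lem:algebra}(ii) and Young's inequality give
\[
  4|\gamma\tr(\Gamma T)|
  \leq\frac{1-a^2}{q}|\pi T|^2+4(d-1)q\gamma^2 .
\]
Inserting both estimates in \eqref{eq:identity},
\[
  \Delta\Phi\leq-2(N-d-1)q\gamma^2+6\gamma^2\Delta v+O(\mu).
\]
Since \(N\geq2d\geq d+1\) and \(\Delta v\leq0\), the first two terms on the right
are nonpositive.
\end{proof}

As Calabi observed \cite{Calabi}, Hopf's argument needs only barriers of this
kind. We include the short proof.

\begin{proposition}\label{prop:strong}
If \(U\) is connected and \(\mu\geq0\) on \(U\), then either \(\mu>0\) on \(U\) or
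\(\mu\equiv0\).
\end{proposition}

\begin{proof}
Otherwise there is a closed ball in \(U\), with center \(p\) and radius \(R\), on
which \(\mu\) vanishes at exactly one point \(x_1\), and \(x_1\) lies on its
boundary. Let \(D\subset U\setminus\{p\}\) be a small closed ball centered at
\(x_1\), with constant \(C\) from Proposition \ref{prop:barrier}. For large \(k\),
the function \(w=e^{-k\dist(p,\cdot)^2}-e^{-kR^2}\) satisfies
\(\Delta w>C(w+|\nabla w|)\) on \(D\).

For small \(\varepsilon>0\), the function \(\mu-\varepsilon w\) is positive on
\(\partial D\), and it vanishes at \(x_1\). So it has a nonpositive minimum at an
interior point \(x_0\) of \(D\). Let \(\phi\) be the barrier at \(x_0\). Then
\(\phi-\varepsilon w\) also has a local minimum at \(x_0\), and there
\[
  \varepsilon\Delta w\leq\Delta\phi\leq C(\mu+|\nabla\phi|)
  \leq C\varepsilon(w+|\nabla w|).
\]
This contradicts the choice of \(k\).
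\end{proof}

For the ring problem, this upgrades horoconvexity to its strict form.

\begin{proposition}\label{prop:strict}
Let \(u\) solve \eqref{eq:ring}, and suppose that \(\{u\geq t\}\) is horoconvex
for every \(t\in(0,1)\). Then \(\nabla u\neq0\) in \(\Om\), and all level sets of
\(u\) in \(\Om\) are strictly horoconvex.
\end{proposition}

\begin{proof}
Fix \(x\in\Om\) and put \(t=u(x)\). For \(t<t'<1\), some horoball contains
\(\{u\geq t'\}\) and misses \(x\). Letting \(t'\downarrow t\) along a subsequence, we
obtain a unit vector \(n\in T_xX\) with
\begin{equation}\label{eq:support}
  \{u>t\}\subset\{b_n\leq0\}.
\end{equation}
Thus the subharmonic function \(u\) is at most \(t\) on \(\Om\cap\{b_n>0\}\).

Suppose it equals \(t\) at a point of this set. Follow the gradient line of
\(b_n\) forward from that point. The line avoids \(K\), by \eqref{eq:support},
and it reaches \(\partial L\). The strong maximum principle gives \(u\equiv t\)
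along it up to that point of \(\partial L\), which is impossible. So \(u<t\) on
\(\Om\cap\{b_n>0\}\). This set contains a small ball with \(x\) on its boundary,
and Hopf's lemma gives \(\nabla u(x)\neq0\).

Now \(v=-u\) satisfies \eqref{eq:v} in \(\Om\), because \(f(u)\geq0\). By
\eqref{eq:support}, \(n\) is the outward normal of \(\{u\geq t\}\) at \(x\), and the
restriction of \(b_n\) to \(\{u=t\}\) has a maximum at \(x\). Its Hessian there is
\(S(n)-\II\). Hence \(\mu\geq0\) in \(\Om\).

Take a point of \(\{u\geq1/2\}\) at maximal distance from some fixed point.
There the level set lies inside a tangent sphere, so \(\mu>0\) by
\eqref{eq:hess}. Proposition \ref{prop:strong} gives \(\mu>0\) throughout
\(\Om\).
\end{proof}

\section{Admissible functions and regular bodies}\label{sec:bodies}

The deformation argument needs a class of smooth bodies that is dense and in
which every body can be joined to a ball. We obtain it from a convex cone of
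defining functions.

Call a smooth function \(\rho\) on \(X\) \emph{admissible} if it tends to
\(+\infty\) at infinity and
\[
  \Hess\rho(e,e)>\sigma_e\bigl(\nabla\rho-\langle\nabla\rho,e\rangle e\bigr)
  \qquad\text{for all unit vectors }e .
\]
A \emph{regular body} is a set \(\{\rho\leq1\}\) with \(\rho\) admissible and
\(\min\rho<1\). Admissible functions are strictly convex, so a regular body is
compact and convex and has smooth boundary. Taking \(e\) tangent to the boundary
shows that the boundary is strictly horoconvex.

\begin{lemma}\label{lem:cone}
Positive linear combinations of admissible functions are admissible. If \(r\)
is the distance from a point and \(k\geq1\), then \(\cosh^kr\) is admissible.
\end{lemma}

\begin{proof}
The first statement holds because \(\sigma_e\) is convex and homogeneous on
\(e^\perp\), by Lemma \ref{lem:algebra}(i).

Let \(\rho=\cosh r\). At the center, \(\Hess\rho=I\) and \(\nabla\rho=0\).
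Elsewhere write \(e=\cos\theta\,\nabla r+\sin\theta\,\tau\), with
\(0\leq\theta\leq\pi\) and \(\tau\) a unit vector orthogonal to \(\nabla r\).

For any orthonormal pair \(e_1,e_2\), formula \eqref{eq:S} gives
\(\sigma_{e_1}(e_2)=1+|\Pi_{e_2}e_1|^2\), while the sectional curvature of their
span is \(-1-3|\Pi_{e_2}e_1|^2\). So \(\sigma_{e_1}(e_2)\) depends only on the
span. Let \(s\in[1,2]\) be its value on the plane spanned by \(\nabla r\) and
\(\tau\). Then
\[
  \sigma_e\bigl(\nabla\rho-\langle\nabla\rho,e\rangle e\bigr)
  =s\sinh r\,\sin\theta .
\]
On the other hand, \eqref{eq:hess} and \(\cosh r>\sinh r\) give
\[
  \Hess\rho(e,e)>\sinh r\,(\cos^2\theta+s\sin^2\theta)
  \geq s\sinh r\,\sin\theta ,
\]
where we used \(2\sin\theta\,(1-\sin\theta)\leq\cos^2\theta\). Thus \(\rho\) is
admissible. So is \(\rho^k\), since
\(\Hess\rho^k\geq k\rho^{k-1}\Hess\rho\).
\end{proof}

\begin{lemma}\label{lem:approx}
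Let \(A\) be a nonempty horoconvex set and let \(U\supset A\) be open. There is a
regular body \(A'\) with \(A\subset\inte A'\) and \(A'\subset U\).
\end{lemma}

\begin{proof}
We may assume that \(U\) is bounded. For each \(y\in\partial U\) there is a
Busemann function \(b\) with \(\max_Ab<b(y)\). Up to additive constants, \(b\) is a
locally uniform limit of distance functions. So some closed ball contains
\(A\) in its interior and misses \(y\).

By compactness, finitely many such balls \(\{r_i\leq R_i\}\) suffice for all
\(y\in\partial U\). By Lemma \ref{lem:cone},
\[
  \rho=\sum_i\Bigl(\frac{\cosh r_i}{\cosh R_i}\Bigr)^k
\]
is admissible. It exceeds \(1\) on \(\partial U\), and for large \(k\) it is less
than \(1\) on \(A\). The connected set \(A'=\{\rho\leq1\}\) is as required.
\end{proof}

The last lemma of this section passes from the curvature inequality to the
global condition in Definition \ref{def:horoconvex}.

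\begin{lemma}\label{lem:global}
Let \(A_\tau\), \(0\leq\tau\leq1\), be compact domains whose boundaries are
strictly horoconvex and depend continuously on \(\tau\) in \(C^2\). If \(A_0\) is a
ball, then \(A_1\) is horoconvex.
\end{lemma}

\begin{proof}
Fix a Busemann function \(b\), and consider the points of \(\partial A_\tau\) at
which \(\nabla b\) equals the outward normal \(n\). These are critical points of
\(b|_{\partial A_\tau}\) with Hessian \(S(n)-\II<0\). By compactness and the
implicit function theorem, their number is finite and independent of \(\tau\).
A sphere has exactly one such point, which lies on the gradient line of \(b\)
through the center. So \(\partial A_1\) has exactly one, and it must be the
point where \(b\) attains its maximum on \(A_1\).

It follows that \(A_1\subset\{b_n\leq0\}\) for every outward normal \(n\) of
\(A_1\). Let \(y\notin A_1\), and let \(x\) be a point of \(A_1\) nearest to \(y\), with
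outward normal \(n\). Then \(b_n(y)=\dist(x,y)>0\). Thus a horoball containing
\(A_1\) misses \(y\).
\end{proof}

\section{The ring theorem in rank one}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Say that a function has property (H) if its superlevel sets \(\{u\geq t\}\),
\(0<t<1\), are horoconvex. By Proposition \ref{prop:strict}, it suffices to
prove that \(u\) has property (H).

This property passes to uniform limits on \(X\). Indeed, if
\(\varepsilon_j=\sup|u_j-u|\to0\), then for large \(j_0\)
\[
  \{u\geq t\}=\bigcap_{j\geq j_0}\{u_j\geq t-\varepsilon_j\}.
\]

\smallskip
\noindent\emph{Step 1: regular bodies.}
Suppose that \(K=\{\rho_K\leq1\}\) and \(L=\{\rho_L\leq1\}\) are regular. Let \(r\) be
the distance from an interior point of \(K\). Choose \(c_K,c_L\in(0,1)\) so that
the ball \(\{c_K\cosh r\leq1\}\) lies in \(K\) and the ball
\(\{c_L\cosh r\leq1\}\) contains \(L\). For \(0\leq s\leq1\), set
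\[
\begin{aligned}
  K_s&=\{s\rho_K+(1-s)c_K\cosh r\leq1\},\\
  L_s&=\{s\rho_L+(1-s)c_L\cosh r\leq1\}.
\end{aligned}
\]
By Lemma \ref{lem:cone} these are regular bodies. They depend smoothly on \(s\),
and \(K_s\subset K\subset\inte L\subset L_s\).

Let \(u_s\) solve \eqref{eq:ring} on the ring \(\Om_s\) that they bound. It is
smooth up to the boundary. Since \(f'\geq0\), the linearized Dirichlet problem
is invertible. So \(u_s\) depends continuously on \(s\) in \(C^2\) up to the
boundary, once the rings are identified by a smooth family of diffeomorphisms
\cite[Chapter 6]{GT}. By Hopf's lemma, \(\nabla u_s\neq0\) on \(\partial\Om_s\).

Let \(J\) be the set of \(s\) for which \(u_s\) has property (H). It is closed, by
the remark on uniform limits.

The function \(u_0\) is radial, by uniqueness. Its flux through the sphere of
radius \(r\) is nondecreasing in \(r\) and is negative at \(\partial L_0\). So
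\(u_0\) is strictly decreasing in \(r\), its superlevel sets are balls, and
\(0\in J\).

Let \(s_0\in J\). By Proposition \ref{prop:strict}, the conditions
\(\nabla u_{s_0}\neq0\) and \(\II>S(n)\) hold in \(\Om_{s_0}\). They also hold on
\(\partial\Om_{s_0}\), because the two bodies are regular. By compactness they
hold on \(\overline{\Om_s}\) for all \(s\) near \(s_0\). For such \(s\) and for
\(t\in(0,1)\), join the ball \(K_0\) to \(K_s\) through the bodies \(K_{s'}\),
\(0\leq s'\leq s\). Then join \(K_s\) to \(\{u_s\geq t\}\) through superlevel sets of
\(u_s\). Lemma \ref{lem:global} shows that \(\{u_s\geq t\}\) is horoconvex. Thus
\(J\) is open, and \(1\in J\).

\smallskip
\noindent\emph{Step 2: arbitrary horoconvex bodies.}
Write \(L\) as an intersection of horoballs \(\{b\leq c_b\}\). For \(\delta>0\), the
set
\[
  L^\delta=\{x:\overline B(x,\delta)\subset L\}
  =\bigcap_b\{b\leq c_b-\delta\}
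\]
is horoconvex and lies in \(\inte L\). By Lemma \ref{lem:approx}, for large \(j\)
there are regular bodies \(K_j\) and \(L_j\) with
\[
  K\subset K_j\subset\{\dist(\cdot,K)<1/j\},
  \qquad
  L^{1/j}\subset\inte L_j,
  \qquad
  L_j\subset\inte L .
\]
For large \(j\) we also have \(K_j\subset\inte L_j\). The solution \(u_j\) on the
ring \(\Om_j\subset\Om\) between them has property (H), by Step 1.

Uniform continuity of \(u\) shows that \(|u-u_j|\leq\varepsilon_j\) outside
\(\Om_j\), where \(\varepsilon_j\to0\). In \(\Om_j\), the difference \(w=u-u_j\) solves
\(\Delta w=cw\) with \(c\geq0\), so the same bound holds there. Hence \(u_j\to u\)
uniformly, and \(u\) has property (H).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
(i) By the maximum principle, the capacitary potentials of the rings between
\(A\) and large concentric balls converge uniformly to \(u\). So \(u\) has property
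(H). The remaining assertions follow from Theorem \ref{thm:main}, applied to
the rings between \(A\) and the sets \(\{u\geq t\}\).

(ii) Let \(p\) be the pole. Let \(m_\varepsilon\) and \(M_\varepsilon\) be the minimum
and maximum of \(G\) on \(\partial B(p,\varepsilon)\). As \(\varepsilon\to0\), we have
\(m_\varepsilon\to\infty\) and \(M_\varepsilon/m_\varepsilon\to1\). Let
\(u_\varepsilon\) be the capacitary potential of the ring between
\(\overline B(p,\varepsilon)\) and \(A\). The maximum principle gives
\(m_\varepsilon u_\varepsilon\leq G\leq M_\varepsilon u_\varepsilon\) in the ring,
and \(G\geq m_\varepsilon\) in the ball. For \(0<t<m_\varepsilon\), therefore,
\[
  \{G\geq t\}\subset\{u_\varepsilon\geq t/M_\varepsilon\}
  \subset\{G\geq t\,m_\varepsilon/M_\varepsilon\}.
\]
Thus \(\{G\geq t\}\) is an intersection of horoconvex sets. Now apply Theorem
\ref{thm:main} to the rings between the sets \(\{G\geq t\}\) and \(A\).
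\end{proof}

\begin{remark}
No uniform improvement of the inequality \(\II>S(n)\) is possible. For
concentric balls the level sets are spheres, and their second fundamental
forms tend to \(S(n)\) as the radius grows.
\end{remark}

\section{Failure in higher rank}\label{sec:rank}

Now let \(X\) be nonflat and of rank at least two, and fix \(o\in X\). We first
show that the convexity in Lemma \ref{lem:algebra}(i) breaks down.

\begin{lemma}\label{lem:nonconvex}
There are a unit vector \(e\in T_oX\) and linearly independent vectors
\(\xi_+,\xi_-\in e^\perp\) such that
\[
  \sigma_e(\xi_++\xi_-)>\sigma_e(\xi_+)+\sigma_e(\xi_-).
\]
\end{lemma}

\begin{proof}
Let \(\mathfrak a\subset T_oX\) be tangent to a maximal flat, and identify the
restricted roots with vectors of \(\mathfrak a\). The set of roots is finite and
nonempty, and \(\dim\mathfrak a\geq2\). So we can choose a unit vector
\(e\in\mathfrak a\) that is not proportional to any root and satisfies
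\(\alpha(e)\neq0\) for some root \(\alpha\). No root vanishes identically on
\(\mathfrak a\cap e^\perp\). Hence this subspace contains a regular vector
\(\xi_0\).

Near \(\xi_0\), the operator \(R(\cdot,\xi)\xi\) has constant rank. So \(S\) and
\(\sigma_e\) are smooth there. Since \(\sigma_e\geq0\) and \(\sigma_e(\xi_0)=0\), the
function \(\sigma_e\) vanishes to second order at \(\xi_0\).

Let \(y\perp\mathfrak a\) be a unit vector in the root space of \(\alpha\). The
plane spanned by \(e\) and \(y\) has curvature \(-\alpha(e)^2<0\), so
\(\sigma_e(y)>0\). Put \(\xi_\pm=\pm\xi_0+\varepsilon y\). Since \(\sigma_e\) is even,
\(\sigma_e(\xi_\pm)=O(\varepsilon^2)\), whereas
\(\sigma_e(\xi_++\xi_-)=2\varepsilon\sigma_e(y)\). Any small \(\varepsilon>0\)
works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
For nonzero \(\xi\in T_oX\), put \(\beta_\xi=|\xi|\,b_{\xi/|\xi|}\). At \(o\), this
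function has value \(0\), gradient \(\xi\) and Hessian \(S(\xi)\). Take \(e\) and
\(\xi_\pm\) from Lemma \ref{lem:nonconvex}, put \(\xi=\xi_++\xi_-\), and define
\[
  K=\{\beta_{\xi_+}\leq0\}\cap\{\beta_{\xi_-}\leq0\}\cap\overline B(o,1),
  \qquad
  L=\overline B(o,2).
\]
Since \(\xi_+\) and \(\xi_-\) are independent, \(K\) is a horoconvex body. Near \(o\),
its edge \(\{\beta_{\xi_+}=\beta_{\xi_-}=0\}\) is a smooth submanifold tangent to
\(e\).

Let \(c\) be a curve in the edge with \(c(0)=o\) and \(c'(0)=e\), and let \(c''(0)\)
be its covariant acceleration. Then
\(\sigma_e(\xi_\pm)+\langle\xi_\pm,c''(0)\rangle=0\). Hence \(\beta_\xi\circ c\) and
its first derivative vanish at \(0\), and
\[
  (\beta_\xi\circ c)''(0)
  =\sigma_e(\xi)-\sigma_e(\xi_+)-\sigma_e(\xi_-)>0 .
\]
In particular,
\begin{equation}\label{eq:edge}
  K\not\subset\{\beta_\xi\leq0\}.
\end{equation}

Let \(p=\exp_o\xi\). By convexity of \(\beta_{\xi_\pm}\), every geodesic from \(o\) to
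another point of \(K\) makes an angle of at least \(\pi/2\) with \(\xi\). Since the
curvature is nonpositive, \(o\) is the unique point of \(K\) nearest to \(p\).

Let \(u\) be the capacitary potential of the ring. Suppose that
\(A_j=\{u\geq t_j\}\) is horoconvex for a sequence of regular values
\(t_j\uparrow1\). The sets \(A_j\) decrease to \(K\). So the point \(x_j\in A_j\)
nearest to \(p\) tends to \(o\).

For large \(j\), the boundary of \(A_j\) is smooth at \(x_j\), and its outward
normal \(n_j\) points along the geodesic to \(p\). Thus \(n_j\to\xi/|\xi|\). By
smoothness, the only horoball that can support \(A_j\) at \(x_j\) is
\(\{b_{n_j}\leq0\}\). Therefore \(K\subset A_j\subset\{b_{n_j}\leq0\}\). In the
limit \(K\subset\{\beta_\xi\leq0\}\), which contradicts \eqref{eq:edge}.
\end{proof}

\section{Research process}

This paper was produced by a language model. No numerical or symbolic computer
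calculation was used. As a check, identity \eqref{eq:identity} was compared
with a separate calculation in isothermal coordinates for harmonic functions
on the real hyperbolic plane. The proofs do not rely on that check.

\end{document}
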